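\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Negative resonances and the break-up of pole singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how a pole with negative resonances breaks up when the Cauchy
data are perturbed, for polynomial differential systems of any order whose
dominant part has an isolated zero. No symmetry, integrability or
single-valuedness is assumed. If $-m<0$ is the least real part of the
non-trivial resonances, a generic perturbation of size $\ep$ replaces the
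pole by a singular set whose radius has exact order $\ep^{1/m}$, with an
explicit logarithmic factor when there are Jordan blocks. If nearby solutions
are single-valued around the pole, we find the size of the singular set for
every perturbation, its limiting convex hull and the sharp constant, and we
show that at least $m$ singular points are generically produced. The results
apply to Chazy's class XII for all complex values of the parameter. For the
Chazy equation itself, whose dominant part has a line of zeros, the size law
is modified by exactly one logarithm.
\end{abstract}

\section{Introduction}

Painlev\'e analysis attaches to a pole of a solution of an ODE of order $n$ a
list of $n$ numbers, its resonances. The non-negative integers among them
locate the free coefficients of the Laurent series, and the resonance $-1$
accounts for the position of the pole. Any further negative resonance leaves
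the series short of a parameter. Kichenassamy \cite{K} proposed to read such
resonances as a sign that the pole is unstable, and justified this for the
equations
\begin{equation}\label{chazy}
y'''-2yy''+3y'^2=E(6y'-y^2)^2 .
\end{equation}
For $E=0$ this is the Chazy equation, and for $E=4/(36-k^2)$ it is Chazy's
class XII. The solution $-6/x$ has resonances $-1,-2,-3$. By means of an
SL(2) action on solutions, he constructed one-parameter families in which
this pole opens into a natural boundary ($E=0$), or splits into finitely many
poles ($k=2,3,4,5$).

Most equations have no such group, and no known general solution. We ask
three questions about them.
\begin{enumerate}
\item Does a negative resonance by itself force the pole to break up?
\item How large is the singular set created by a given perturbation?
\item What is its shape, and how many points does it have?
\end{enumerate}

Linearization does not settle even the first question. It suggests that, for
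a resonance $-m$, a perturbation of size $\ep$ becomes comparable with the
pole at distance $\ep^{1/m}$. It does not say that the solution is singular
at that distance, and this can be false. The system
\begin{equation}\label{example}
u_1'=-u_1^2,\qquad u_2'=-3u_1u_2
\end{equation}
has the solution $(1/x,0)$, with resonances $-1,-2$. Every nearby solution
$(1/(x-a),\,b/(x-a)^3)$ still has just one singular point. We show that one
algebraic condition on the dominant terms rules this out, and leads to sharp
answers to the three questions.

\subsection{Poles and resonances}

We consider systems
\begin{equation}\label{sys}
u'=f(x,u),\qquad u\in\C^n,\quad n\ge2,
\end{equation}
where $f$ is polynomial in $u$, with coefficients holomorphic near $x=0$.
Each $u_i$ has an integer weight $p_i\ge1$, and $f_i$ is assumed to have
weighted degree at most $p_i+1$. Let $P=\operatorname{diag}(p_i)$,
$|u|=\max|u_i|$ and $\|u\|=\max|u_i|^{1/p_i}$. The function
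\[
F(\lambda,x,w)=\lambda^{P+1}f(x,\lambda^{-P}w)
\]
is polynomial in $(\lambda,w)$, and $f^0(w)=F(0,0,w)$ is the {\em dominant
part} of $f$. If $u$ solves (\ref{sys}), then $V(z)=\lambda^Pu(a+\lambda z)$
and $w(t)=e^{tP}u(a+e^t)$ solve
\begin{align}
dV/dz&=F(\lambda,a+\lambda z,V),\label{scaled}\\
dw/dt&=Pw+F(e^t,a+e^t,w).\label{logeq}
\end{align}

We fix a solution $U$ with a pole at $0$, such that $x^PU(x)\to c\ne0$. Then
$Pc+f^0(c)=0$. The {\em resonances} $r_1,\dots,r_n$ are the eigenvalues of
\[
K=P+Df^0(c).
\]
By Euler's identity, $Pc$ is an eigenvector with eigenvalue $r_1=-1$. The
non-trivial resonances $r_2,\dots,r_n$ are the eigenvalues of the map
$\bar K$ induced by $K$ on $\C^n/\C Pc$. We put
\[
m=\max_{j\ge2}\,(-\re r_j),
\]
and let $q+1$ be the largest size of a Jordan block of $\bar K$ whose
eigenvalue has real part $-m$.

The algebraic condition mentioned above is non-degeneracy:
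\begin{equation}
f^0(w)=0\ \text{ only for }\ w=0. \tag{N}
\end{equation}
It is a usual hypothesis in this subject \cite{Ch1,Ch2}. A scalar equation
solved for $y^{(n)}$, in which $y^{(j)}$ has weight $p+j$, satisfies (N)
exactly when its dominant terms include a pure power of $y$. Under (N), every
isolated singularity of a single-valued solution is a pole of the above form
(Lemma~\ref{bound}).

\subsection{The size of a perturbed singularity}

Fix a small $R>0$, such that $f$ and $x^PU$ are holomorphic for $|x|<4R$. For
small $v\in\C^n$, let $u_v$ be the solution with
\[
u_v(R)=U(R)+v .
\]
A measure of instability should ignore a shift of the pole, and should make
sense when $u_v$ is multivalued. We therefore fix $\Theta>\pi$ and use the
sectors
\[
\Sigma(a,d):\qquad d<|x-a|<2R,\quad|\arg(x-a)|<\Theta
\]
on the Riemann surface of $\log(x-a)$. The {\em radius of the singular set},
$\varrho(v)$, is the infimum of the $d\in(0,R/2)$ such that $u_v$ continues
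analytically to $\Sigma(a,d)$ for some $|a|\le R/2$.

Some of the results use a second hypothesis:
\begin{equation}
\text{for small $v$, $u_v$ is unchanged by continuation around $|x|=R$.}
\tag{S}
\end{equation}
This follows from the Painlev\'e property, but allows branching inside the
circle. It says that each Taylor coefficient of $u_v$ with respect to $v$ is
single-valued, which is what the perturbative test of \cite{FP,CFP} examines.

Under (S), there is a smallest compact convex set $S(v)$ such that $u_v$ is
holomorphic in $\{|x|<3R\}\setminus S(v)$. Its extreme points are singular
points of $u_v$ (see \cite[ch.~5]{Boas}). It is non-empty for small $v$, by
the maximum principle. In this case $\varrho(v)$ is the radius of the smallest
disk containing $S(v)$, whatever the value of $\Theta$. We define $S(V)$ in
the same way for a function $V$ holomorphic near infinity.

We write $A\asymp B$ if $B/C\le A\le CB$. The letter $C$ denotes constants
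independent of the size of the perturbation.

\subsection{The Chazy equations}

Equation (\ref{chazy}) has the form (\ref{sys}) with $u=(y,y',y'')$ and
weights $1,2,3$. It satisfies (N) if and only if $E\ne0$. In that case it has
the solutions
\begin{equation}\label{balances}
-\frac6x,\qquad\frac{k-6}{2x},\qquad-\frac{k+6}{2x},
\end{equation}
with non-trivial resonances $(-2,-3)$, $(1,k)$ and $(1,-k)$ respectively, and
no other residue is possible.

For any $E$, and any M\"obius transformation $\psi$, the map
\begin{equation}\label{action}
y\mapsto\psi'\cdot(y\circ\psi)+3\psi''/\psi'
\end{equation}
preserves solutions. It sends $I=y'-y^2/6$ to $\psi'^2I\circ\psi$, and
$J=I'-\frac23yI$ to $\psi'^3J\circ\psi$. For $E=0$, the Eisenstein series
$E_2$ gives the solution $\pi iE_2$, whose natural boundary is the real axis.
These facts are classical \cite{Chazy,CA,BC,K}.

\subsection{Earlier approaches}

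{\bf 1. Group invariance.} The closest work is \cite{K}. Besides the results
quoted above, it proves that poles with a full set of parameters are stable.
The scale $\ep^{1/m}$ is visible there, for the special families built from
(\ref{action}) (Theorems 3 and 4 and Lemma 10 of \cite{K}). The global
geometry of equations with such an action was studied by Guillot \cite{Gu}.

{\bf 2. Series.} Fordy and Pickering \cite{FP}, and Conte, Fordy and
Pickering \cite{CFP}, recover the missing parameters in a perturbation series
whose terms are more and more singular. Kruskal, Joshi and Halburd \cite{KJH}
detect the natural boundary of the Chazy equation from exponentially small
terms.

{\bf 3. Invariant manifolds.} A pole corresponds to a fixed point of an
auxiliary vector field, with the resonances among its eigenvalues. See
Goriely \cite{Go}, Chiba \cite{Ch1}, and \cite{KMOT} for real blow-up. This
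describes the solutions which keep the given type of singularity. It does not
locate the singularities of the other solutions.

{\bf 4. Confluence.} For integrable systems, poles with too few parameters
are understood as limits of poles with a full set \cite{AvM,ES}. Chiba
\cite{Ch2} has recently computed their resonances in this way, given a
commuting vector field. Sobolevsky \cite{So} showed, for scalar equations
whose movable singularities are all poles, that there are always poles with a
full set of parameters nearby.

We know of no earlier lower bound for the size of the singular set in a
general class of equations.

\subsection{Results of this paper}

{\bf a.} (Theorem~\ref{main}) Under (N) alone, if $m>0$, a generic
perturbation of size $\ep$ has
$\varrho\asymp(\ep\log^q(1/\ep))^{1/m}$ for large $\Theta$. If $m<0$, then
$\varrho=0$. The resonances may be complex or multiple. This is the main
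result. It is a quantitative converse to the stability theorem of \cite{K}.

{\bf b.} (Theorem~\ref{shape}) Under (N) and (S), we find the order of
$\varrho(v)$ for every small $v$, and the limiting shape of $S(v)$. Each
resonance $-l\le-2$ corresponds to a way of breaking up with $l$-fold symmetry
and at least $l$ singular points.

{\bf c.} (Theorem~\ref{constant}) Under (S) alone, for $m\ge2$, the best
constant in the law $\ep^{1/m}$ is given by a radius of convergence.

{\bf d.} (Theorem~\ref{count}) Under (N) and (S), the pole either splits into
a bounded number of poles, subject to a relation between resonances, or
generically leaves no meromorphic solution.

{\bf e.} (Theorems~\ref{xii} and \ref{iii}) For class XII, we treat $-6/x$
for all complex $k$, and the other two poles whenever $\re k\ne0$. For the
Chazy equation, we compute $\varrho$ exactly.

\section{Fuchsian reduction and a universal bound}

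This section contains three lemmas. Their methods are known, and are credited
as they occur.

\subsection{A universal bound}

The first lemma uses the rescaling device of Zalcman \cite{Za} and of
Pol\'a\v cik, Quittner and Souplet \cite{PQS}. For Laurent series, part (ii)
is in \cite{Ch1}.

\begin{lemma}\label{bound}
Assume {\rm(N)}. There are $R_0,C_0>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] If a solution is holomorphic in a disk of center $x$ and radius
$d$, contained in $\{|x|<R_0\}$, then $\|u(x)\|\le C_0/d$.
\item[\rm(ii)] If $|x_0|<R_0$ and $x_0$ is a non-removable isolated
singularity of a single-valued solution, then $(x-x_0)^Pu$ has a finite
non-zero limit at $x_0$.
\item[\rm(iii)] The equation $Pw+f^0(w)=0$ has finitely many roots.
\end{itemize}
\end{lemma}

{\em Proof:} By (N), we can choose $R_0,c_0>0$ so that
$|F(\lambda,x,w)|\ge c_0$ for $|\lambda|,|x|\le R_0$ and $\|w\|=1$. Let
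$p=\max p_i$.

(i) We may assume $u$ holomorphic on the closed disk. Let $M$ be the maximum
of $(d-|x'-x|)\|u(x')\|$ on it, attained at $x'=x_1$. Suppose $M\ge1$, and let
$\lambda=1/\|u(x_1)\|\le R_0$. The function
$V(z)=\lambda^Pu(x_1+\lambda z)$ satisfies $\|V(0)\|=1$, and $\|V\|\le2$ for
$|z|\le M/2$. By (\ref{scaled}) and Cauchy's inequality,
$c_0\le|V'(0)|\le2^{p+1}/M$. This bounds $M$, and hence $d\|u(x)\|$.

(ii) By (i), $(x-x_0)^Pu$ is bounded, so it has a limit. If the limit is zero,
then $V(z)=\lambda^Pu(x_0+\lambda z)$ satisfies $V(1)\to0$ as $\lambda\to0$.
Since $0$ solves (\ref{scaled}) for $\lambda=0$, continuous dependence shows
that $V$ is holomorphic in $|z-1|<2$ for small $\lambda$. The singularity is
then removable.

(iii) If $w\ne0$ is a root and $\lambda=1/\|w\|$, then
$f^0(\lambda^Pw)=-\lambda P\lambda^Pw$, so that $c_0\le p\lambda$. The roots
form a bounded algebraic set, which is finite, QED.

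\smallskip
Whenever (N) holds, we take $4R\le R_0$.

\subsection{Growth of perturbations}

To remove the resonance $-1$, we use one component of $u$ as independent
variable, as in \cite{Ch1,HY}. We may assume $c_1\ne0$. Define $s$ and $\zeta$
by
\[
u=s^{-P}(c+\zeta),\qquad\zeta_1=0 .
\]
With $h=-p_1c_1/F_1(s,x,c+\zeta)$, equation (\ref{sys}) becomes a Fuchsian
system for $Z=(\zeta,x)$:
\begin{equation}\label{fuchs}
s\frac{d\zeta}{ds}=P(c+\zeta)+hF(s,x,c+\zeta),\qquad s\frac{dx}{ds}=sh .
\end{equation}
At $(s,Z)=0$ we have $h=1$, and the right-hand side vanishes. The derivative
of the first right-hand side with respect to $\zeta$ is $\zeta\mapsto
K\zeta-(dh\cdot\zeta)Pc$, which represents $\bar K$. The Jacobian matrix with
respect to $Z$ is therefore
\[
A=\begin{pmatrix}\bar K&*\\0&0\end{pmatrix}.
\]

The solution $U$ gives a solution $Z_0=(\zeta_0,x_0)$ of (\ref{fuchs}),
holomorphic at $s=0$, with $\zeta_0=O(s)$ and $x_0=s+O(s^2)$. Fix a small
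$s_1>0$. Continuing $u_v$ from $R$ along the positive axis, we obtain a
solution $Z_v=(\zeta_v,x_v)$ near $s=s_1$. The map $v\mapsto Z_v(s_1)$ is
locally biholomorphic, being a transition map between two transversals to the
graph of $U$. We follow $Z_v$ for $s=s_1e^{-\tau}$, $\tau\ge0$.

Let $\phi(\tau)=(1+\tau)^qe^{m\tau}$ if $m>0$. If $m\le0$, let
$\phi(\tau)=e^{\mu\tau}$, with any fixed $\mu>0$.

\begin{lemma}\label{growth}
{\rm(i)} There is $\kappa_0>0$ such that $Z_v$ exists and
$|Z_v-Z_0|\le C|v|\phi(\tau)$, as long as $|v|\phi(\tau)\le\kappa_0$.

{\rm(ii)} If $m>0$, there is a proper linear subspace
$\mathcal H\subset\C^n$ with the following property. For
$v_0\notin\mathcal H$, there are $\kappa_1,\kappa_2>0$ such that, for all
small $\ep>0$, $|\zeta_{\ep v_0}|\ge\kappa_2$ at the point where
$\ep\phi(\tau)=\kappa_1$.
\end{lemma}

{\em Proof:} The difference $\eta=Z_v-Z_0$ satisfies
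\[
d\eta/d\tau=-(A+B(\tau))\eta+O(|\eta|^2),\qquad|B(\tau)|\le Cs_1e^{-\tau},
\]
and $\eta(0)=Lv+O(|v|^2)$ with $L$ invertible. We have
$|e^{-\tau A}|\le C\phi(\tau)$. Also, for $0\le\tau''\le\tau'\le\tau$,
\[
\phi(\tau-\tau')\phi(\tau'-\tau'')\le(1+\tau')^q\phi(\tau-\tau''),\qquad
\int_0^\tau\phi(\tau-\tau')\phi(\tau')^2d\tau'\le C\phi(\tau)^2 .
\]
By the first inequality and Gronwall's lemma, the propagator of the linear
part satisfies $|M(\tau,\tau')|\le C\phi(\tau-\tau')$, uniformly for small
$s_1$. By the second, variation of constants and a continuity argument give
\begin{equation}\label{linear}
\eta(\tau)=M(\tau,0)Lv+O(|v|^2\phi(\tau)^2)
\end{equation}
as long as $|v|\phi(\tau)$ is small. This proves (i).

For (ii), let $\Pi$ be the spectral projector of $A$ for the eigenvalues of
real part $-m$. Its range lies in $\{x=0\}$. For $\tau\ge0$ we have
$|e^{\tau A}\Pi|\le C(1+\tau)^qe^{-m\tau}$, and
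$|e^{-\tau A}(1-\Pi)|\le Ce^{m'\tau}$ for some $m'<m$. Variation of constants
then gives
\[
M(\tau,0)=e^{-\tau A}M_\infty+o(\phi(\tau)),\qquad
M_\infty=\Pi-\int_0^\infty e^{\tau A}\Pi B(\tau)M(\tau,0)\,d\tau .
\]
Since $M_\infty=\Pi M_\infty=\Pi+O(s_1)$, the range of $M_\infty$ is that of
$\Pi$. Let $A_{\rm nil}$ be the nilpotent part of $A$. By the definition of
$q$, the subspace $\mathcal H=\ker(A_{\rm nil}^qM_\infty L)$ is proper. For
$v_0\notin\mathcal H$, the $\zeta$-component of $M(\tau,0)Lv_0$ has norm at
least $c'\phi(\tau)$ for large $\tau$, with $c'>0$. At the point where
$\ep\phi(\tau)=\kappa_1$, (\ref{linear}) gives
$|\zeta_{\ep v_0}-\zeta_0|\ge c'\kappa_1-C\kappa_1^2$, while $\zeta_0\to0$ as
$\ep\to0$. It suffices to take $\kappa_1$ small, QED.

\subsection{The general solution near a pole}

A formal series like (\ref{series}) below, with logarithms, appears in
\cite{Ch1}. Under (S) it converges in an annulus, negative resonances
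included. This follows from the Cartan--Bochner averaging argument \cite{Bo}.
For $b=(b_2,\dots,b_n)$ we write
\[
\delta(b)=\max\{|b_j|^{1/|r_j|}:\ j\ge2,\ r_j<0\},
\]
with $\delta=0$ if there is no such $j$.

\begin{lemma}\label{normal}
Assume {\rm(S)}. Then the $r_j$ are integers, and $K$ has a basis of
eigenvectors $e_1=Pc,e_2,\dots,e_n$. There is a function
$\Phi(a,X,\alpha_2,\dots,\alpha_n)$, holomorphic near $0$, with
$\Phi(0,X,0)=X^PU(X)$ and $(\pa\Phi/\pa\alpha_j)(0)=e_j$, such that
\begin{equation}\label{series}
u=X^{-P}\Phi(a,X,b_2X^{r_2},\dots,b_nX^{r_n}),\qquad X=x-a,
\end{equation}
solves (\ref{sys}) for small $(a,b)$ and $C\delta(b)<|X|<1/C$. The resulting
map $(a,b)\mapsto v$ is biholomorphic near $0$.
\end{lemma}

{\em Proof:} Let $\eta=X^P(u(a+X)-U(X))$. By (\ref{logeq}),
$X\,d\eta/dX=G(a,X,\eta)$, where $G$ is holomorphic near $0$, $G(0,X,0)=0$ and
$\pa_\eta G(0)=K$. The vector field $\mathcal X=X\pa_X+G\cdot\pa_\eta$, in the
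variables $(a,X,\eta)$, vanishes at the origin. Its flow $\varphi_t$ is
therefore defined for $|t|<7$ on a small ball.

Take a point $(0,X_0,0)$ of this ball with $X_0>0$. Nearby points correspond
to solutions $u_v$ with $v$ small. By (S) and continuous dependence, these are
single-valued in an annulus containing the circle $|x|=X_0$. Hence
$\varphi_{2\pi i}$ is the identity near this point, and so on the whole ball.
Linearizing on $\{a=X=0\}$, we find $e^{2\pi iK}=1$, which gives the first
assertion. Now let
\[
H=\frac1{2\pi}\int_0^{2\pi}e^{-i\theta K}(\eta\circ\varphi_{i\theta})\,d\theta .
\]
We have $H(0,X,0)=0$ and $\pa_\eta H(0)=1$. Integration by parts gives
$\mathcal XH=KH$. Thus $(a,X,H)$ are coordinates in which $\mathcal X$ is
linear. Solve $H=\sum_{j\ge2}\alpha_je_j$ for $\eta$, and put
$\Phi=X^PU(X)+\eta$. The curves $\alpha_j=b_jX^{r_j}$ are integral curves, so
(\ref{series}) is a solution.

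At $(a,b)=0$, the derivatives of (\ref{series}) with respect to
$a,b_2,\dots,b_n$ are $x^{r_j-P}(e_j+O(x))$, for $j=1,\dots,n$. They are
linearly independent for small $x\ne0$. The last assertion follows from the
inverse function theorem, as in Theorem 1 of \cite{K}, QED.

\section{Negative resonances and the size of the singular set}

\subsection{Statement of results}

\begin{theorem}\label{main}
Let $U$ be a pole of (\ref{sys}), as in section 1.1.
\begin{itemize}
\item[\rm(i)] Let $\Theta>\pi$, and let $v$ be small. If $m<0$, then
$\varrho(v)=0$. If $m=0$, then $\varrho(v)=O(|v|^l)$ for every $l$. If $m>0$,
then
\[
\varrho(v)\le C\bigl(|v|\log^q(1/|v|)\bigr)^{1/m}.
\]
\item[\rm(ii)] Assume {\rm(N)} and $m>0$. For every $v_0$ outside a proper
linear subspace of $\C^n$, and every $\Theta\ge\Theta_0(v_0)$,
\[
\varrho(\ep v_0)\asymp\bigl(\ep\log^q(1/\ep)\bigr)^{1/m}
\qquad\text{as }\ep\to0^+.
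\]
\end{itemize}
\end{theorem}

\subsection{Remarks}

{\bf 1.} The substance of the theorem is the lower bound in (ii). The case
$m<0$ is a form of the stable manifold theorem \cite{Go,Ch1}, and is included
for completeness. Example (\ref{example}), with weights $(1,1)$, shows that
(N) cannot be dropped from (ii).

{\bf 2.} We take $\Theta$ large because the singular points of a multivalued
solution need not lie on the first sheet. Under (S), any $\Theta>\pi$ will do.
When $m=0$, we do not decide whether $\varrho$ vanishes.

{\bf 3.} Add the term $\mu y'(6y'-y^2)$ to the right-hand side of
(\ref{chazy}), with $E\ne0$. This term was used in \cite{K} to destroy the
SL(2) action. The function $-6/x$ is still a solution, and its non-trivial
resonances are the roots of $(r+2)(r+3)=36\mu$. Theorem~\ref{main} shows that
it breaks up for every complex $\mu$, with
\[
m=\tfrac12\bigl(5+|\re\sqrt{1+144\mu}\,|\bigr).
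\]
For a scalar equation the eigenspaces of $K$ are one-dimensional. So for
$\mu=-1/144$ we have $q=1$, and the radius has order
$(\ep\log(1/\ep))^{2/5}$.

\subsection{Proofs}

{\bf Proof of Th.~\ref{main} (i):} We first pass from control along a ray to
control in a sector. Let $\kappa>0$ be small, depending on $\Theta$, and fix
$s_2\le\min(s_1,\kappa)$. Suppose that
\begin{equation}\label{ray}
|Z_v(s)|\le\kappa\quad\text{for }s_*<s\le s_2,
\end{equation}
where $s_*=s_*(v)\ge0$ tends to $0$ with $v$. We claim that
$\varrho(v)\le s_*$ for small $v$.

Let $a=\lim_{s\downarrow s_*}(x_v(s)-s)$. Since $dx_v/ds=1+O(\kappa)$,
\[
x_v(s)-a=s(1+O(\kappa))\qquad(s_*<s\le s_2).
\]
Letting first $v$ and then $s$ tend to $0$, we see that $a\to0$ with $v$. At
the point $t=\log(x_v(s)-a)=\log s+O(\kappa)$, the function
$w(t)=e^{tP}u_v(a+e^t)$ equals $c+O(\kappa)$. On the disk
$|t-\log s|<\Theta+1$ we have $|e^t|\le\kappa e^{\Theta+1}$. Equation
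(\ref{logeq}) is there a small perturbation of $dw/dt=Pw+f^0(w)$, which has
the constant solution $c$. If $\kappa$ is small enough, $w$ thus extends to
each of these disks. The disks have equal radii and collinear centers, so the
extensions fit together. They cover the part $|x-a|\le s_2$ of
$\Sigma(a,s_*)$. The rest of the sector is covered by continuous dependence,
since $v$ and $a$ tend to $0$. This proves the claim.

Suppose $m\ge0$. Choose $s_2$ so that $|Z_0|\le\kappa/2$ on $[0,s_2]$. By
Lemma~\ref{growth}(i), (\ref{ray}) holds with $s_*=s_1e^{-\tau}$, where
$|v|\phi(\tau)$ equals a small constant. For $m>0$ this gives
\begin{equation}\label{scale}
s_*\asymp\bigl(|v|\log^q(1/|v|)\bigr)^{1/m}.
\end{equation}
For $m=0$ it gives $s_*\asymp|v|^{1/\mu}$, with $\mu>0$ arbitrary.

Suppose $m<0$. Choose a Hermitian norm for which
$\re\langle\bar K\zeta,\zeta\rangle\ge2\mu|\zeta|^2$, with $\mu>0$. For small
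$v$ we have $|Z_v(s_2)|\le Cs_2$. As long as $|Z_v|\le\kappa$, (\ref{fuchs})
gives $|x_v|\le Cs_2$ and $d|\zeta_v|/d\tau\le-\mu|\zeta_v|+Cs_2$. Hence
$|Z_v|\le Cs_2$, with $C$ independent of $s_2$. For small $s_2$, (\ref{ray})
therefore holds with $s_*=0$.

\medskip
{\bf Proof of Th.~\ref{main} (ii):} The idea is that a bounded holomorphic
function in a wide strip varies slowly, so that $w$ cannot move away from an
isolated equilibrium.

Let $v=\ep v_0$ with $v_0\notin\mathcal H$. Lemma~\ref{growth}(ii) gives a
point $s_*$ which satisfies (\ref{scale}) and
\begin{equation}\label{escape}
|\zeta_v(s_*)|\ge\kappa_2 .
\end{equation}
We choose $\nu>0$ small compared with $\kappa_2$, and then $\Theta$ large.
Suppose that, along a sequence $\ep\to0$, $u_v$ continues to sectors
$\Sigma(a,d)$ with $d/s_*\to0$. Put $w(t)=e^{tP}u_v(a+e^t)$.

{\em Step 1: $a\to0$.} Let $a_*$ be the limit of a subsequence. By
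Lemma~\ref{bound}(i), the functions $w$ are eventually bounded on each compact
subset of the half-strip $\re t<\log2R$, $|\im t|<\Theta$. Near
$t=\log(R-a_*)$ they converge to $e^{tP}U(a_*+e^t)$. By Vitali's theorem, this
meromorphic function has no pole in the half-strip. Since $\Theta>\pi$, this
forces $a_*=0$.

{\em Step 2: $w$ stays close to $c$.} If $2d\le|e^t|\le R$ and
$|\im t|\le\Theta-1$, the sector contains the disk of center $a+e^t$ and
radius $|e^t|/2$. Hence $\|w(t)\|\le2C_0$, a bound independent of $\Theta$.
Consider the rectangle
\[
Q:\qquad de^{\Theta}\le|e^t|\le Re^{-\Theta},\quad|\im t|\le1 .
\]
Cauchy's inequality on disks of radius $\Theta-2$ gives $|dw/dt|\le C/\Theta$
on $Q$. By (\ref{logeq}) and Step 1, for small $\ep$,
\[
|Pw+f^0(w)|\le C/\Theta\quad\text{on }Q,
\]
with $C$ independent of $\Theta$. By Lemma~\ref{bound}(iii), $|Pw+f^0(w)|$
has a positive minimum on the sphere $|w-c|=\nu$. For large $\Theta$, the set
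$w(Q)$ thus avoids this sphere. At $e^t=Re^{-\Theta}$, $w$ tends as $\ep\to0$
to $e^{tP}U(e^t)=c+O(e^{-\Theta})$, which is inside the sphere. Since $Q$ is
connected, $|w-c|<\nu$ on $Q$.

{\em Step 3: contradiction.} Follow the path $t(s)=\log(x_v(s)-a)$ as $s$
decreases from $Re^{-\Theta-1}$ to $s_*$. Initially
$t(s)-\log s=O(e^{-\Theta})+o(1)$, so the path starts inside $Q$. As long as
it stays in $Q$,
\[
w(t(s))=e^{(t(s)-\log s)P}(c+\zeta_v(s)).
\]
The first component of $\zeta_v$ is zero. So the first component of this
identity gives $t(s)-\log s=O(\nu)$, by continuity, and the others give
$\zeta_v(s)=O(\nu)$. The constants depend only on $c$ and $P$. It follows that
the path cannot leave $Q$ while $s\ge de^{\Theta+1}$. For small $\ep$ this
includes $s=s_*$, and $\zeta_v(s_*)=O(\nu)$ contradicts (\ref{escape}).

Thus $\liminf\varrho(\ep v_0)/s_*>0$. Together with (i), this proves the
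theorem.

\section{The shape of the singular set}

\subsection{Results}

In this section (S) holds, and $\Phi$ is any function with the properties
stated in Lemma~\ref{normal}. We regard $a$ and $b$ as functions of $v$. For
$\beta=(\beta_2,\dots,\beta_n)$, with $\beta_j=0$ whenever $r_j\ge0$, define
the {\em profile}
\[
V_\beta(z)=z^{-P}\Phi(0,0,\beta_2z^{r_2},\dots,\beta_nz^{r_n}).
\]
It is holomorphic near infinity. As a limit of solutions of (\ref{scaled}),
it solves the dominant system $V'=f^0(V)$.

\begin{theorem}\label{shape}
Assume {\rm(N)} and {\rm(S)}.
\begin{itemize}
\item[\rm(i)] For all small $v$, $\varrho(v)\asymp\delta(b)$.
\item[\rm(ii)] Let $v\to0$ and $\lambda\to0^+$ along a sequence, with
$b_j\lambda^{r_j}\to\beta_j$ for all $j\ge2$. Then $(S(v)-a)/\lambda$ tends to
$S(V_\beta)$ in the Hausdorff metric. The limit is a single point only if
$\beta=0$.
\item[\rm(iii)] Suppose in addition that $\beta\ne0$, and that $\beta_j=0$
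unless $r_j=-l$, where $l\ge2$. Then $S(V_\beta)$ is invariant under rotation
by $2\pi/l$, and $S(v)$ eventually has at least $l$ extreme points.
\end{itemize}
\end{theorem}

Next, suppose $m\ge2$. For $v_0\in\C^n$, let $\beta_j(v_0)=db_j(0)\cdot v_0$
if $r_j=-m$, and $\beta_j(v_0)=0$ otherwise. Let $\sigma(v_0)\in(0,\infty]$ be
the radius of convergence of the Taylor series of
$g(\xi)=\Phi(0,0,\xi\beta(v_0))$.

\begin{theorem}\label{constant}
Assume {\rm(S)} and $m\ge2$. Then
\[
\lim_{\ep\to0^+}\ \ep^{-1/m}\sup_{|v|\le\ep}\varrho(v)
=\sup_{|v_0|\le1}\sigma(v_0)^{-1/m}.
\]
If {\rm(N)} also holds and $\beta(v_0)\ne0$, then $\sigma(v_0)$ is finite and
$\varrho(\ep v_0)\sim(\ep/\sigma(v_0))^{1/m}$. Moreover, $u_{\ep v_0}$ then
has at least $m$ singular points near $0$, for small $\ep$.
\end{theorem}

\begin{theorem}\label{count}
Assume {\rm(N)} and {\rm(S)}, and let $v$ range over a small open ball
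$\mathcal B$ about $0$. Exactly one of the following holds.
\begin{itemize}
\item[\rm(a)] Every $u_v$ is meromorphic in $|x|<R$, and the number of its
distinct poles has a finite maximum $N$.
\item[\rm(b)] For $v$ outside a countable union of proper analytic subsets of
$\mathcal B$, $u_v$ has no single-valued continuation to this disk minus a
finite set.
\end{itemize}
In case {\rm(a)}, $N\ge m$. Whenever $u_v$ has $N$ poles, all their
non-trivial resonances are positive integers, and their matrices
$K_1,\dots,K_N$ satisfy
\begin{equation}\label{sumrule}
\tr(K-P)=\sum_{i=1}^N\tr(K_i-P).
\end{equation}
\end{theorem}

\subsection{Remarks}

{\bf 1.} By Theorem~\ref{shape}(i), the singularity remains a single point
exactly on a submanifold of data. Its codimension is the number of negative
non-trivial resonances.

{\bf 2.} The bound $N\ge m$ is attained in every order. Take the equation of
order $n$ satisfied by $y=\chi'/\chi$, where $\chi^{(n+1)}=0$ (the Riccati
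hierarchy, see \cite{Zh}). The pole $n/x$ has resonances $-1,\dots,-n$, and
splits into $n$ poles.

{\bf 3.} The alternative in Theorem~\ref{count} is of the type of Levi's
extension theorem. The device of maximizing the number of poles is taken from
\cite{So}. Case (b) includes both natural boundaries and branch points, and
we do not distinguish between them.

\subsection{Proofs}

{\bf Proof of Th.~\ref{shape}:} We begin with (ii). Let
$S_\lambda=(S(v)-a)/\lambda$ and
\begin{equation}\label{W}
W_\lambda(z)=\lambda^Pu_v(a+\lambda z)
=z^{-P}\Phi(a,\lambda z,b_2\lambda^{r_2}z^{r_2},\dots,b_n\lambda^{r_n}z^{r_n}).
\end{equation}
By Lemma~\ref{normal}, the sets $S_\lambda$ lie inside a fixed large circle,
near which $W_\lambda\to V_\beta$. Let $S_*$ be the Hausdorff limit of a
subsequence of the $S_\lambda$. It is compact, convex and non-empty. The set
$S(V_\beta)$ is non-empty by Liouville's theorem.

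Continue the solutions $W_\lambda$ of (\ref{scaled}) inwards from the large
circle, along segments directed at a fixed point of $S(V_\beta)$. By
continuous dependence, they are eventually holomorphic outside any given
convex neighborhood of $S(V_\beta)$. Hence
\begin{equation}\label{usc}
S_*\subset S(V_\beta).
\end{equation}
This inclusion does not use (N).

Conversely, by Lemma~\ref{bound}(i),
$\|W_\lambda(z)\|\le C_0/\operatorname{dist}(z,S_\lambda)$ for bounded $z$ and
small $\lambda$. By Vitali's theorem, $V_\beta$ extends to $\C\setminus S_*$,
with
\[
\|V_\beta(z)\|\le C_0/\operatorname{dist}(z,S_*).
\]
Therefore $S_*=S(V_\beta)$, which proves convergence.

Suppose $S_*=\{z_0\}$. Then $(z-z_0)^PV_\beta$ is bounded, so it is constant
and equal to $c$. That is,
\[
\Phi(0,0,\beta_2z^{r_2},\dots,\beta_nz^{r_n})=(1-z_0/z)^{-P}c .
\]
The coefficient of $1/z$ is $z_0e_1$ on the right, and a combination of
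$e_2,\dots,e_n$ on the left. Hence $z_0=0$. Since $\Phi(0,0,\cdot)$ is
injective near $0$, we get $\beta=0$. This proves (ii).

The bound $\varrho\le C\delta(b)$ in (i) follows from Lemma~\ref{normal}. If
the opposite bound failed, there would be a sequence $v\to0$ with
$\delta(b)>0$ and $\varrho(v)/\delta(b)\to0$. Apply (ii) to a subsequence,
with $\lambda=\delta(b)$. We obtain $\beta$ with $\delta(\beta)=1$ and
$S(V_\beta)$ reduced to a point, which is impossible.

In (iii), $z^PV_\beta$ is a function of $z^l$, which gives the invariance. The
points of $S(V_\beta)$ farthest from $0$ are extreme, and there are at least
$l$ of them. A limit of convex hulls of $l-1$ points is again such a hull.
So $S(v)$ eventually has at least $l$ extreme points, QED.

\medskip
{\bf Proof of Th.~\ref{constant}:} Let $v/\ep\to v_0$ and $\lambda=\ep^{1/m}$.
Then $b_j\lambda^{r_j}\to\beta_j(v_0)$, and the profile is $z^{-P}g(z^{-m})$.
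By rotation invariance, the smallest disk containing its convex singular set
is centered at $0$, so its radius is $\sigma(v_0)^{-1/m}$. The assertions made
under (N) now follow from Theorem~\ref{shape}. In general, put
\[
\Omega(\ep)=\ep^{-1/m}\sup_{|v|\le\ep}\varrho(v).
\]
By (\ref{usc}), $\limsup\Omega(\ep)\le\sup_{|v_0|\le1}\sigma(v_0)^{-1/m}$.

It remains to show that $\Omega(\ep)\ge\sigma(v_0)^{-1/m}$ for $|v_0|\le1$ and
small $\ep$. Without (N) we have no a priori bound, and we use subharmonicity
in the parameter instead, in the manner of Hartogs. Let $\lambda$ be complex,
and take $v=\lambda^mv_0$ in (\ref{W}). Each $b_j\lambda^{r_j}$ is holomorphic
at $\lambda=0$. So $W_\lambda(z)$ is jointly holomorphic for small $\lambda$
and $z$ near a large circle, and $W_0=z^{-P}g(z^{-m})$. Choose a component
$g_i$ with radius of convergence $\sigma(v_0)$, and integrate over this
circle:
\[
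G_\lambda(t)=\oint e^{tz}W_{\lambda,i}(z)\,dz,\qquad
T_\lambda(t)=\prod_{\omega^m=1}G_\lambda(\omega t).
\]
These entire functions of $t$ are bounded by $Ce^{C|t|}$, uniformly in
$\lambda$. Recall that the exponential type of such a function $T$ is
$\limsup_l|T^{(l)}(0)|^{1/l}$ \cite[ch.~2]{Boas}.

For $\lambda=0$, this formula shows that $G_0$ has type $\sigma(v_0)^{-1/m}$.
Also $G_0(\omega t)=\omega^{p_i-1}G_0(t)$. Hence $T_0=\pm G_0^m$ has type
$m\sigma(v_0)^{-1/m}$.

For $|\lambda|^m=\ep$, the contour can be deformed to any circle of radius
slightly larger than $\Omega(\ep)$, about a suitable point $z_\lambda$. The
factors $e^{\omega tz_\lambda}$ cancel in the product, because the $m$-th
roots of unity sum to zero. Hence $T_\lambda$ has type at most $m\Omega(\ep)$.

The functions $\lambda\mapsto|T_\lambda^{(l)}(0)|^{1/l}$ are subharmonic and
uniformly bounded. By the mean value inequality and Fatou's lemma, the type of
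$T_0$ is at most the mean of the types of $T_\lambda$ over $|\lambda|^m=\ep$.
This is the required inequality, QED.

\medskip
{\bf Proof of Th.~\ref{count}:} The moments $\oint_{|x|=R}x^ju_{v,i}(x)\,dx$,
$j\ge0$, are holomorphic in $v$. By Kronecker's theorem \cite[ch.~XV]{Ga},
their Hankel matrix has rank at most $l$ if and only if the negative part of
the Laurent series of $u_{v,i}$ is rational of degree at most $l$. The set
$\mathcal A_l$ of those $v$ for which this holds for all $i$ is thus analytic.
If $\mathcal A_l=\mathcal B$ for some $l$, we have (a). Otherwise all the
$\mathcal A_l$ are proper, and we have (b), since isolated singularities are
poles by Lemma~\ref{bound}(ii).

Assume (a). Then $N\ge m$ by Theorem~\ref{constant}, the case $m\le1$ being
trivial. Every pole of every $u_v$ satisfies (N), by the choice of $R_0$. It
also satisfies (S), since nearby solutions are meromorphic. Its resonances are
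therefore integers.

Let $u_v$ have $N$ poles. By the maximum principle, every nearby solution has
a pole near each of them. By the maximality of $N$, it has only one near each.
Theorem~\ref{shape}(i), applied at these poles, excludes negative non-trivial
resonances. A zero resonance would give, by (\ref{series}), a curve of leading
coefficients, contrary to Lemma~\ref{bound}(iii).

Finally, at any pole $x_i$ of any $u_v$, with $X=x-x_i$, we have
\[
\tr\pa_uf(x,u_v)=X^{-1}\tr\pa_wF(X,x,X^Pu_v).
\]
The residue of this function is the integer $\tr(K_i-P)$. The sum of the
residues is an integral over $|x|=R$, which is continuous in $v$, and hence
constant. Comparing with $v=0$ gives (\ref{sumrule}), QED.

\section{Instability of poles of the Chazy equations}

\subsection{Results}

Let $Y$ be the solution of (\ref{chazy}) with $Y(0)=0$, $Y'(0)=b_2$ and
$Y''(0)=b_3$. We show below that the solutions near $-6/x$ are
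\begin{equation}\label{chart}
y=-\frac6X+\frac1{X^2}Y\Bigl(-\frac1X\Bigr)
=-\frac6X-\frac{b_2}{X^3}+\frac{b_3}{2X^4}+\cdots,\qquad X=x-a,
\end{equation}
with $(a,b_2,b_3)$ small. Here $\delta=\max(|b_2|^{1/2},|b_3|^{1/3})$. Since
$E$ depends only on $k^2$, we may take $\re k\ge0$.

\begin{theorem}\label{xii}
Consider class XII, with $\re k\ge0$ and $k\ne6$.
\begin{itemize}
\item[\rm(i)] For all small perturbations of $-6/x$, we have
$\varrho\asymp\delta$. Case {\rm(b)} of Theorem~\ref{count} holds unless
$k=2,3,4$ or $5$.
\item[\rm(ii)] Let $\re k>0$. For small perturbations of $(k-6)/2x$, we have
$\varrho=0$. For $-(k+6)/2x$, we have $\varrho(\ep v_0)\asymp\ep^{1/\re k}$,
if $v_0$ lies outside a plane and $\Theta$ is large.
\end{itemize}
\end{theorem}

\begin{theorem}\label{iii}
Consider the Chazy equation, and let $\mathcal D=8b_2^3+3b_3^2$. If
$\mathcal D=0$, then $\varrho=0$. If $\mathcal D\ne0$, let $\Lambda$ be the
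lattice with Weierstrass invariants $g_2=8\pi^2b_2$ and
$g_3=\frac83\pi^3ib_3$. The natural boundary of (\ref{chart}) is then a circle
of radius
\[
\varrho=\frac1{2\operatorname{area}(\C/\Lambda)}
\asymp\frac{\delta}{\log(2+\delta^6/|\mathcal D|)} .
\]
If $b_2^3/b_3^2\to0$, as happens along generic directions of perturbation,
then
\[
\varrho\sim\frac{8\pi^3}{3^{5/6}\,\Gamma(1/3)^6}\,|b_3|^{1/3}.
\]
\end{theorem}

\subsection{Remarks}

{\bf 1.} In class XII, every small perturbation of $-6/x$ other than a
translation breaks the pole. The exceptional values in Theorem~\ref{xii}(i)
are those for which Chazy found rational solutions \cite{Chazy}, and which are
treated in \cite{K}. Here they come out of the resonances alone.

{\bf 2.} That the boundary in Theorem~\ref{iii} is a circle is classical, and
its radius is a computation from the modular solution. The formula shows that
(N) is needed in Theorem~\ref{shape}(i), even for scalar equations with the
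Painlev\'e property. The law fails only near the double-pole solutions
$\mathcal D=0$.

\subsection{Proofs}

By (\ref{action}), (\ref{chart}) is a solution. By scaling,
\[
Xy=-6+Y(-1;\,b_2X^{-2},b_3X^{-3}),
\]
where the last two arguments denote the data $Y'(0)$ and $Y''(0)$. The
right-hand side is holomorphic when these are small. The derivatives of $y$
with respect to $a,b_2,b_3$ at $0$ are non-zero multiples of
$x^{-2},x^{-3},x^{-4}$. So these parameters are coordinates on the Cauchy
data, (S) holds for every $E$, and (\ref{chart}) is a representation of the
form (\ref{series}).

\medskip
{\bf Proof of Th.~\ref{xii}:} The estimates follow from
Theorems~\ref{shape} and \ref{main}, and the resonances listed after
(\ref{balances}). Suppose that case (a) of Theorem~\ref{count} holds for
$-6/x$. The $N$ poles have positive integer non-trivial resonances, so they
have residue $(k-6)/2$, and $k$ is a positive integer. Relation
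(\ref{sumrule}) reads $-12=N(k-6)$. Hence $k$ is $2$, $3$, $4$ or $5$, QED.

\medskip
{\bf Proof of Th.~\ref{iii}:} If $\mathcal D=0$, write $b_2=-6d^2$ and
$b_3=24d^3$. The solution $-6/(X-d)+6d/(X-d)^2$ has the expansion
(\ref{chart}) at infinity, so $\varrho=0$.

Let $\mathcal D\ne0$. Then $g_2^3-27g_3^2=64\pi^6\mathcal D\ne0$, so
$\Lambda$ exists \cite[ch.~2]{Ap}. Write
$\Lambda=\lambda^{-1/2}(\Z+\tau_0\Z)$, with $\tau_0$ in the standard
fundamental domain of the modular group. Then
$g_2=\frac43\pi^4\lambda^2E_4(\tau_0)$ and
$g_3=\frac8{27}\pi^6\lambda^3E_6(\tau_0)$. Ramanujan's identities
\[
E_2'=\tfrac{\pi i}6(E_2^2-E_4),\qquad E_4'=\tfrac{2\pi i}3(E_2E_4-E_6)
\]
show that the solution $\pi iE_2$ has $I=\pi^2E_4/6$ and $J=-\pi^3iE_6/9$.
Therefore
\[
b_2=\lambda^2I(\tau_0),\qquad b_3=\lambda^3J(\tau_0).
\]

Transform $\pi iE_2$ by $\psi(t)=\tau_0+\lambda t/(1+\mu t)$, where
$6\mu=\lambda\pi iE_2(\tau_0)$. The result vanishes at $t=0$. Its first two
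derivatives there thus equal its values of $I$ and $J$, which are $b_2$ and
$b_3$. So the result is $Y$. It follows that $y$ is the transform of
$\pi iE_2$ by
\[
\psi(-1/X)=\tau_0-\frac\lambda{X-\mu}.
\]
Its domain is given by $\im(\lambda/(X-\mu))<\im\tau_0$. This is the exterior
of a circle of radius
\[
\frac{|\lambda|}{2\im\tau_0}=\frac1{2\operatorname{area}(\C/\Lambda)} .
\]

On the fundamental domain, $\max(|E_4|^{1/2},|E_6|^{1/3})\asymp1$ and
$|E_4^3-E_6^2|\asymp e^{-2\pi\im\tau_0}$. Hence $\delta\asymp|\lambda|$ and
$\log(2+\delta^6/|\mathcal D|)\asymp\im\tau_0$, which gives the two-sided
estimate.

For $g_2=0$ and $g_3=1$, the lattice is hexagonal, with shortest period
$\Gamma(1/3)^3/2\pi$ \cite[\S18.13]{AS}. Its area is thus
$\sqrt3\,\Gamma(1/3)^6/8\pi^2$. The area is continuous in $(g_2,g_3)$, and
$|g_3|^{1/3}\operatorname{area}(\C/\Lambda)$ is invariant under scaling. Since
$|g_3|^{1/3}=2\pi|b_3/3|^{1/3}$, the last formula follows, QED.

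\end{document}
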